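\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Neff}{N_{\rm eff}}
\newcommand{\meff}{m_{\rm eff}}

\begin{document}

\title{Neutrino mass bounds for arbitrary spectra and interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosmology measures the mass density of relic neutrinos rather than
their mass. If the momentum spectrum is left free, $\sum m_\nu \sim 3$~eV
is known to fit the data. I show that the second law of thermodynamics
removes most of this freedom. For any spectra, and any interactions
acting between nucleosynthesis and recombination, I find the exact
minimum of the mass density at given masses and $\Neff$. The neutrinos
are assumed to start with their standard entropy and not to pass it to
photons or dark matter. With published cosmological limits this gives
$\sum m_\nu<0.13$~eV if there are no new light particles, $0.21$~eV
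with one light scalar, and $0.36$~eV with one light sterile neutrino.
The best previous limit for such models is the laboratory value of
$1.35$~eV. I also determine how many massless states are needed before
the bound disappears.
\end{abstract}

\section{Introduction}

Oscillation experiments fix two splittings in the neutrino spectrum,
$\delta m^2_{\rm sol}\simeq7.5\times10^{-5}$~eV$^2$ and
$\delta m^2_{\rm atm}\simeq2.5\times10^{-3}$~eV$^2$ \cite{nufit}, but
leave the overall scale open. The strongest kinematic limit on that
scale comes from KATRIN and corresponds to $\sum m_\nu<1.35$~eV (90\%
conf.) \cite{katrin}.

Cosmology reaches lower. From WMAP and 2dFGRS data, with distance
priors, Hannestad obtained $\sum m_\nu\le1.01$~eV (95\% conf.)
\cite{han}. He also found that the limit depends on the number of
light species, rising to 1.38~eV for $N_\nu=4$ and 2.12~eV for
$N_\nu=5$. Present cosmic microwave background (CMB) and baryon
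acoustic oscillation (BAO) data give 0.05--0.065~eV in $\Lambda$CDM
\cite{elbers,spt,giare}, and 0.15~eV if the dark energy is allowed to
evolve \cite{qu}.

All of these numbers assume a thermal relic population. Apart from the
radiation density $\Neff$, what the data constrain is
\begin{equation}
\meff=\sum_j m_j\frac{n_j}{n_0},\qquad
\Omega_\nu h^2\simeq\frac{\meff}{93\ {\rm eV}},
\label{meff}
\end{equation}
where $n_j$ is the number density of species $j$ and $n_0$ is the
standard density of one neutrino species. A smaller $n_j$ therefore
allows a larger mass.

This possibility has been studied in two ways. One is to change the
spectrum \cite{cuoco,oldengott,alvey}. Oldengott {\it et al.}
\cite{oldengott} nearly doubled the mass bound in this way, and Alvey,
Escudero and Sabti \cite{alvey} showed that $\sum m_\nu\sim3$~eV is
allowed once the shape is free. The other is to convert neutrinos into
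massless particles after big bang nucleosynthesis (BBN), as proposed by
Farzan and Hannestad \cite{fh} and developed in
Refs.~\cite{est,benso}. The bound does survive a mere change of the
neutrino temperature \cite{figueroa}. For general spectra and
interactions, however, I know of no cosmological limit which improves
on KATRIN.

Here I derive one. The neutrinos present at BBN carry entropy, which
has to be stored somewhere. With a limited amount of energy and few
other states available, this requires a minimum number of neutrinos.
The tool is the Gibbs variational principle \cite{jaynes}, used in the
spirit of the phase space bound of Tremaine and Gunn \cite{tg}. Entropy
conservation is also a standard ingredient in calculations for specific
models \cite{est,benso}. What is new is the exact minimum of $\meff$
over all models, for any set of masses, and the limits which follow
from it.

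\section{Cosmological data and assumptions}
\label{sec:data}

Let $T$ be the temperature of three Fermi--Dirac species with
$\Neff=3.044$. The standard number density per species, and the
standard total energy and entropy densities, are
\begin{equation}
n_0=\frac{3\zeta(3)}{2\pi^2}T^3,\qquad
\rho_0=\frac{7\pi^2}{40}T^4,\qquad
s_0=\frac{7\pi^2}{30}T^3 .
\end{equation}
Today $n_0=113$~cm$^{-3}$. It is convenient to define
$K=s_0/n_0=12.6055$.

By the neutrino sector I mean the three active neutrinos together with
any new particles with which they exchange energy. Two assumptions are
made about it.
\begin{itemize}
\item[(A)] At the end of BBN the sector has at least the standard
entropy. Afterwards the comoving entropy of the photons, baryons and
cold dark matter does not grow.
\item[(B)] By the time the scales seen in the CMB enter the horizon,
the sector consists of relativistic, stable, free streaming particles
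with constant masses.
\end{itemize}
Nothing is assumed about the interval in between. There may be
scattering, decays, resonant conversion, injection of energy, time
dependent masses, and any number of heavy mediators which later
disappear. The final distributions $f_j$ are arbitrary. The scenarios
of Refs.~\cite{fh,est} in which neutrinos equilibrate with massless
particles are of this type.

The second law and an upper limit on $\Neff$ then require of the final
state that
\begin{equation}
s\ge\sigma s_0,\qquad
\rho_r\equiv\sum_j\int\!\frac{d^3p}{(2\pi)^3}\,p\,f_j\le R\rho_0 .
\label{hyp}
\end{equation}
Here $j$ runs over all internal states, and $3.044\,R$ is the largest
allowed $\Neff$.

Assumption (A) gives $\sigma=1$. I use $\sigma=0.99$, which covers two
small effects. First, the standard spectra are slightly non-thermal,
and this lowers the entropy at fixed energy at second order in the
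distortion. Second, very slow neutrinos could be mistaken for cold dark
matter and should not be counted in $\meff$. The modes with $p<T/2$ of
one species hold an entropy of at most
\begin{equation}
\frac{2\ln2}{6\pi^2}\left(\frac T2\right)^3=0.00127\,s_0 .
\label{slow}
\end{equation}
For up to six species they can therefore be emptied without violating
Eq.~(\ref{hyp}). The lower bounds on $\meff$ in the tables then hold
even if only particles with $p>T/2$ are counted.

\subsection{CMB and BAO data}

No new likelihood analysis is performed. I use two sets of published
results, both for flat $\Lambda$CDM.

Set I contains the recent data. Giar\`e, Lee and Di~Valentino
\cite{giare} combine Planck, ACT, SPT, DESI DR2 and supernovae. For
three degenerate thermal neutrinos and free $\Neff$, the weaker of
their two limits is $\sum m_\nu<0.0592$~eV (95\% conf.). From CMB and
DESI data Goldstein and Hill \cite{gh} find $\Neff=3.01\pm0.11$. I
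allow $\Neff\le3.35$, three standard deviations above this value. The
next subsection converts the thermal limit into one for general
spectra, with the result
\begin{equation}
\mbox{Set I:}\qquad \meff<0.075\ {\rm eV},\qquad R=1.10 .
\label{setI}
\end{equation}
Since the cut on $\Neff$ is so wide, the joint confidence level is
essentially 95\%.

Set II is the Planck and BAO analysis of Ref.~\cite{alvey}. It is less
constraining, but it needs no conversion, because it was marginalized
over a flexible family of spectra and over dark radiation. It gives a
present mass density below 14~eV\,cm$^{-3}$ and $\Neff=3.0\pm0.4$, both
at 95\% confidence, so that
\begin{equation}
\mbox{Set II:}\qquad \meff<0.124\ {\rm eV},\qquad R=1.12 .
\label{setII}
\end{equation}
The joint level is at least 90\%, whatever the correlation between the
two limits.

\subsection{From thermal to general spectra}
\label{sec:spectra}

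Let $P$ and $M$ be the present values of $\rho_r$ and of the rest mass
density, and let $q=ap$ be the comoving momentum. The energy density
exceeds that of a massless sector by $X(a)/a^4$, where
\begin{equation}
X(a)=\sum_j\int\!\frac{d^3q}{(2\pi)^3}
\left(\sqrt{q^2+m_j^2a^2}-q\right)f_j .
\end{equation}
Define $\psi(u)=(\sqrt{1+u^2}-1)/u$. With $w=\sqrt{1+u^2}$ one has
$\psi'=1/[w(1+w)]$, so $\psi$ is increasing and concave, and
$\psi(0)=0$. The triangle inequality for the vectors $(q,m_ja)$ gives,
for any spectra and masses,
\begin{equation}
X\ge\sqrt{P^2+a^2M^2}-P=aM\,\psi(aM/P).
\label{lower}
\end{equation}

Compare this with a thermal model which has the same $\Neff$ and three
neutrinos of common mass $\tilde m$ and total mass density $\tilde M$.
Radiation in excess of the standard amount may be massless, so the
massive neutrinos carry a part $\tilde P\ge P/R$ of it. Jensen's
inequality gives
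\begin{equation}
\tilde X=a\tilde M\left\langle\psi(\tilde ma/q)\right\rangle
\le a\tilde M\,\psi\!\left(c\,a\tilde M/\tilde P\right)
\le a\tilde M\,\psi\!\left(cR\,a\tilde M/P\right),
\label{upper}
\end{equation}
where, for a Fermi--Dirac spectrum,
\begin{equation}
c=\langle q\rangle\langle q^{-1}\rangle
=\frac{7\pi^6}{3240\,\zeta(3)^2}=1.4375 .
\end{equation}
Now put $M=t\tilde M$ with $t\ge1$. Concavity implies
$t\psi(u)\ge\psi(tu)$, so Eq.~(\ref{lower}) gives
$X\ge a\tilde M\psi(t^2a\tilde M/P)$. Hence
\begin{equation}
M\ge\sqrt{cR}\,\tilde M
\quad\Longrightarrow\quad
X(a)\ge\tilde X(a)\quad\mbox{for all }a .
\label{dom}
\end{equation}

With the other densities held fixed, the general model thus expands at
least as fast as the thermal one at every epoch, and its distances are
shortened at least as much. The growth of structure is also slowed at
least as much. Below the free streaming scale the cold matter contrast
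obeys
\begin{equation}
\frac{d\delta}{da}=\frac{\Pi}{a^3H},\qquad
\frac{d\Pi}{da}=\frac{4\pi G_{\rm N}\rho_{cb,0}}{a^2H}\,\delta ,
\end{equation}
with $\Pi=a^2\dot\delta$. For given non-negative initial values, every
term in the iterative solution of these equations is non-negative and
decreases with $H$.

These are the two effects on which the mass bound rests. I therefore
take the limit of Ref.~\cite{giare} to exclude any model which exceeds
an excluded thermal model in the sense of Eq.~(\ref{dom}). This last
step is an assumption about the likelihood and not a theorem, but the
published fits suggest that it is cautious. Ref.~\cite{alvey} found the
same limit on $M$ for five very different spectra without any extra
factor. Ref.~\cite{figueroa} found that fewer and heavier neutrinos
have larger effects at fixed $M$ and $\Neff$. For $R=1.10$ the factor
in Eq.~(\ref{dom}) is 1.258, which turns 0.0592~eV into
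Eq.~(\ref{setI}).

\section{Neutrino mass bounds}
\label{sec:bounds}

For fermions (upper sign) and bosons (lower sign) let
\begin{equation}
L_\pm(\xi)=\sum_{k\ge1}(\mp1)^{k-1}\frac{e^{-k\xi}}{k^4},\qquad
G(\lambda)=\frac{\sum_jL_\pm(\lambda m_j)}{6L_+(0)},
\label{G}
\end{equation}
where $L_+(0)=7\pi^4/720=0.94703$ and the sum is over the internal
states which may be populated at the end. The main result is that every
state satisfying Eq.~(\ref{hyp}) has
\begin{equation}
\boxed{\ \meff\ \ge\ F(\lambda)\equiv\frac K\lambda
\left[\sigma-R^{3/4}G(\lambda)^{1/4}\right]
\quad\mbox{for all }\lambda>0.\ }
\label{main}
\end{equation}
Moreover, the smallest $\meff$ among these states is exactly
$\max\{0,\sup_\lambda F\}$.

To prove the inequality, consider one mode with mean occupation $f$.
Its entropy is at most $h(f)=-f\ln f\mp(1\mp f)\ln(1\mp f)$. Maximizing
the concave function $h(f)-xf$ shows that, for $x>0$,
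\begin{equation}
h(f)\le xf\pm\ln\left(1\pm e^{-x}\right),
\label{mode}
\end{equation}
with equality when $f=1/(e^x\pm1)$. The entropy of the sector is at
most the sum of the entropies of its modes. This holds for any density
matrix, so flavour coherence, correlations, anisotropy and lepton
asymmetries are all included.

Put $x=bp/T+\lambda m_j$ with $b>0$. Expanding the logarithm gives
\begin{equation}
\pm\int\!\frac{d^3p}{(2\pi)^3}\ln\left(1\pm e^{-bp/T-\xi}\right)
=\frac{T^3}{\pi^2b^3}L_\pm(\xi).
\end{equation}
Sum Eq.~(\ref{mode}) over all modes and divide by
$s_0=4\rho_0/3T=24L_+(0)T^3/\pi^2$. The result is
\begin{equation}
\frac s{s_0}\le\frac34Rb+\frac{G(\lambda)}{4b^3}
+\frac{\lambda\meff}{K}.
\end{equation}
The right hand side is smallest at $b=(G/R)^{1/4}$, where
\begin{equation}
\frac s{s_0}\le R^{3/4}G(\lambda)^{1/4}+\frac{\lambda\meff}{K}.
\label{ent}
\end{equation}
Together with $s\ge\sigma s_0$ this is Eq.~(\ref{main}).

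To see that the bound is attained, take the uncorrelated state with
\begin{equation}
f_j=\frac1{\exp(bp/T+\lambda m_j)\pm1},\qquad b=(G/R)^{1/4}.
\label{gibbs}
\end{equation}
It has $\rho_r=\rho_0G/b^4=R\rho_0$, so every inequality leading to
Eq.~(\ref{ent}) is an equality. Its mass density and entropy are
\begin{equation}
\meff=-\frac K4R^{3/4}G^{-3/4}G',\qquad
\frac s{s_0}=R^{3/4}G^{1/4}\left(1-\frac{\lambda G'}{4G}\right).
\end{equation}
The massive terms in $G$ and $G'$ fall exponentially with $\lambda$.
Thus $s/s_0$ passes continuously from $R^{3/4}G(0)^{1/4}$, the largest
value any state can have, to $R^{3/4}G(\infty)^{1/4}$. If $\sigma$ lies
between the two, some $\lambda$ gives $s=\sigma s_0$, and that state
has $\meff=F(\lambda)$. If $\sigma\le R^{3/4}G(\infty)^{1/4}$, black
body radiation in the massless states alone satisfies Eq.~(\ref{hyp}),
and it has $\meff=0$. This completes the proof. I do not claim that a
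particular particle model reaches the minimum, which would require an
almost reversible process.

Lowering any mass increases $G$, so new particles do most harm when
they are massless. Let $g$ be the number of new states, with bosonic
states counted as 1 and fermionic states as $7/8$. Then
\begin{equation}
G\le\frac13\sum_{i=1}^3\phi(\lambda m_i)+\frac{4g}{21},\qquad
\phi(\xi)=\frac{L_+(\xi)}{L_+(0)}
\le\frac{y-y^2/16+y^3/81}{0.94703},
\label{Gg}
\end{equation}
with $y=e^{-\xi}$. The last step holds because the series alternates
with decreasing terms.

Within each ordering all three masses increase with $\sum m_\nu$, and
so does $F$. One value of $\lambda$ for which $F$ exceeds the limit on
$\meff$ therefore excludes all larger masses as well. I use the
splittings quoted in the introduction, with $\delta m^2_{\rm atm}$
taken between the heaviest and the lightest state.

As an example, take $g=0$, $\sum m_\nu\ge0.13$~eV and
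$\lambda=40$~eV$^{-1}$. In the inverted ordering the masses are at
least 21.6, 53.7 and 54.4~meV. The values of $\phi$ are then at most
0.4343, 0.1224 and 0.1191, and $G\le0.2253$. In the normal ordering the
masses are at least 34.1, 35.1 and 60.5~meV, and $G\le0.205$. In both
cases
\begin{equation}
\meff\ge\frac{12.6055}{40}\left(0.99-1.0741\times0.6890\right)
{\rm eV}>0.0787\ {\rm eV},
\end{equation}
which contradicts Eq.~(\ref{setI}). The other entries in
Table~\ref{tab:1} follow in the same way.

\begin{table}[ht]
\caption{Upper limits on $\sum m_\nu$ for arbitrary spectra and
interactions, valid for both orderings. The last three columns give the
$\lambda$ used, an upper bound on $G$, and the resulting lower bound on
$\meff$. The latter exceeds 0.075~eV for Set I and 0.124~eV for
Set II.}
\label{tab:1}
\begin{center}
\begin{tabular}{lccccc}
\hline
New light states & Set & $\sum m_\nu$ (eV) & $\lambda$ (eV$^{-1}$) & $G$ & $F$ (eV)\\
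\hline
None ($g=0$)                 & I  & {\bf 0.13} & 40 & 0.2253 & 0.0787\\
                             & II & 0.19       & 32 & 0.1452 & 0.1252\\
One real scalar ($g=1$)      & I  & {\bf 0.21} & 28 & 0.3427 & 0.0757\\
                             & II & 0.37       & 17 & 0.3199 & 0.1269\\
Two bosonic states ($g=2$)   & I  & {\bf 0.44} & 17 & 0.4681 & 0.0753\\
                             & II & 0.82       & 10 & 0.4494 & 0.1242\\
\hline
\end{tabular}
\end{center}
\end{table}

{\it Non-thermal spectra --} The Set II entries use the very
constraints from which $\sum m_\nu\sim3$~eV was found to be allowed.
There is no conflict with that result, since the spectra concerned fit
the data but cannot be produced from the standard one with few new
states. For instance, the high momentum model of Ref.~\cite{alvey} has
$R=1$, no dark radiation, and a tenth of the standard number density.
Eq.~(\ref{ent}) with $\lambda m_\nu=9.5$ gives $s<0.33\,s_0$. Two
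thirds of the original entropy would have had to leave the sector.

{\it Neutrinoless double beta decay --} The effective Majorana mass
$m_{ee}$ of the three active neutrinos cannot exceed the largest of
their masses. With Set I this gives $m_{ee}<0.061$~eV for $g=0$ and
$m_{ee}<0.16$~eV for $g\le2$. A larger value could not be explained by
any interaction satisfying (A) and (B) with so few new states.

{\it Mass ordering --} The argument does not exclude the inverted
ordering, even for $g=0$. A nearly massless third neutrino can itself
absorb entropy. For the minimal inverted spectrum and $R=1.10$ the
maximum of $F$ is only about 0.04~eV. This is why the splittings have
to be kept in Eq.~(\ref{Gg}).

\section{Sterile neutrinos}
\label{sec:sterile}

Now let there be $N_\nu$ light species in total, so that
$g=\frac74(N_\nu-3)$. Below, $\sum m_\nu$ refers to the three active
states only. No limit on a sterile mass can follow, because the sterile
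state may be left empty.

The weakest bound is obtained when the sterile species are massless.
If they are instead at least as heavy as the heaviest active neutrino,
as in the usual 3+1 and 3+2 schemes, each adds at most
$\phi(\lambda m_{\max})/3$ to $G$. For Dirac neutrinos whose right
handed states can be populated, $G=\frac23\sum_i\phi(\lambda m_i)$. The
resulting limits are given in Table~\ref{tab:2}. A sterile neutrino in
the LSND mass range is seen to be of very little help in hiding the
active masses.

\begin{table}[ht]
\caption{Upper limits on the sum of the active masses when light
sterile species are present. The columns are as in Table~\ref{tab:1}.}
\label{tab:2}
\begin{center}
\begin{tabular}{lccccc}
\hline
Species & Set & $\sum m_\nu$ (eV) & $\lambda$ (eV$^{-1}$) & $G$ & $F$ (eV)\\
\hline
$N_\nu=4$, no condition on $m_4$   & I  & {\bf 0.36} & 20   & 0.4292 & 0.0760\\
                                   & II & 0.65       & 11.5 & 0.4204 & 0.1242\\
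$N_\nu\le5$, sterile ones heaviest & I  & {\bf 0.14} & 55   & 0.1415 & 0.0759\\
                                   & II & 0.22       & 40   & 0.0889 & 0.1246\\
Three Dirac neutrinos              & I  & {\bf 0.16} & 55   & 0.1406 & 0.0761\\
                                   & II & 0.24       & 45   & 0.0615 & 0.1254\\
\hline
\end{tabular}
\end{center}
\end{table}

With enough massless states the bound disappears, and the threshold can
be given exactly. For $g$ massless states, Eq.~(\ref{hyp}) and a limit
on $\meff$ imply a finite upper limit on $\sum m_\nu$ if and only if
\begin{equation}
g<\frac{21}{4}\,\frac{\sigma^4}{R^3}.
\label{thr}
\end{equation}
Indeed, if Eq.~(\ref{thr}) holds, there is a finite $\xi$ with
$R^{3/4}[\phi(\xi)+4g/21]^{1/4}<\sigma$. Choosing $\lambda=\xi/m$,
where $m$ is the lightest active mass, bounds $F$ from below by a
positive multiple of $m$. If Eq.~(\ref{thr}) fails, the state with
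$\meff=0$ constructed above is allowed for all masses.

The threshold is $g=3.8$ for Set I. Two massless sterile species
($g=3.5$) lie just below it, but the limit is then about 5~eV and of no
practical use. Three lie above it for every $R\ge1$.

It is instructive to compare with simple equilibration \cite{fh}, which
leaves a fraction $3/N_\nu$ of the active neutrinos. For degenerate
masses and $R=\sigma=1$, the smallest fraction allowed by
Eq.~(\ref{main}) is
\begin{equation}
1,\quad0.37,\quad0.115,\quad0\qquad\mbox{for}\qquad
N_\nu=3,\ 4,\ 5,\ 6 .
\end{equation}
The first three values come from $\lambda m_\nu\to0$,
$\lambda m_\nu\simeq1.5$ and $\lambda m_\nu\simeq2.5$. Equilibration
lies well above the minimum for $N_\nu>3$. A bound derived for that
mechanism alone would therefore not have been a safe one.

Massive species are much less effective than massless ones. Suppose
that all $N_\nu$ species have a mass of at least $m$, so that
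$G\le N_\nu e^{-\lambda m}/3L_+(0)$. The choice
$\lambda m=\ln(91N_\nu R^3/\sigma^4)$ makes
$R^{3/4}G^{1/4}\le\sigma/4$, and Eq.~(\ref{main}) becomes
\begin{equation}
m\le\frac{4\meff}{3K\sigma}\,\ln\frac{91N_\nu R^3}{\sigma^4}.
\end{equation}
At fixed $\sigma$ the bound weakens only logarithmically with $N_\nu$.
For $N_\nu=100$, discarding the slow modes according to
Eq.~(\ref{slow}) leaves $\sigma=0.87$, and Set I still gives
$m<0.091$~eV.

\section{Discussion}

I have found the smallest mass density which a neutrino sector can have
for given masses, entropy and $\Neff$. Combined with recent data, it
gives $\sum m_\nu<0.13$~eV without new light particles and
$\sum m_\nu<0.36$~eV with one light sterile neutrino. These limits are
about ten and four times stronger than the KATRIN limit, which was
until now the best available for arbitrary spectra and interactions.
They are also below the corresponding values of Ref.~\cite{han},
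although no thermal spectrum is assumed. The limit for standard thermal
neutrinos in $\Lambda$CDM is not lowered.

Eqs.~(\ref{main}), (\ref{thr}) and (\ref{dom}) are exact. The numerical
limits rely in addition on published fits, and for Set I on the
assumption stated in Section~\ref{sec:spectra}. Without that assumption
Set II gives 0.19~eV and 0.65~eV for the same two cases.
Eq.~(\ref{main}) makes no reference to dark energy, so a limit on
$\meff$ obtained in another background can be inserted directly.

The ways around the bound are now specific. There may be enough
massless states to take over the entropy. The neutrinos may decay or
annihilate late \cite{bbd,abellan}, or change their mass, in violation
of (B). Finally, (A) may fail, either because the neutrinos never
acquired their standard entropy or because it was passed on to photons
or light dark matter. Such cases are still covered by Eq.~(\ref{main}),
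with a smaller $\sigma$. If the comoving photon entropy grows by a
fraction $\epsilon$ after BBN, for example, $\sigma$ is replaced by
$(\sigma-1.04\,\epsilon)/(1+\epsilon)$.

This has a direct consequence for tritium experiments. Within
$\Lambda$CDM and assumptions (A) and (B), a measured neutrino mass
above 0.16~eV could not be explained by a distorted spectrum. Nor would
a single Majoron, dark photon or sterile neutrino be enough, whatever
its couplings.

\end{document}
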